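\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ol}{\overline}
\newcommand{\hg}{\hat\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Id}{Id}

\title{On attaining the optimal rates of primal-dual splitting without knowing the moduli of strong monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We show that primal-dual splitting for monotone inclusions can be accelerated without knowing any modulus of strong monotonicity. When one operator is strongly monotone, our first algorithm has order ${\cal O}(\frac1n)$ for the primal iterates and ${\cal O}(\frac1{n^2})$ for the Karush--Kuhn--Tucker residual. The leading terms are optimal up to an absolute factor. When the operators are accessed through their resolvents, the same algorithm also adapts to unknown error bounds, and the cost of not knowing the constants is an additive logarithm. A second, single-loop algorithm has the optimal order of linear convergence when the primal and the dual operator are both strongly monotone. Finally, we prove that no method in the usual linear span class can tune itself in the corresponding way for merely monotone operators.

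\section{Introduction and preliminaries}

The speed of a primal-dual splitting method depends strongly on the ratio of its two step sizes. For the Douglas--Rachford method and ADMM, this ratio appears as the penalty parameter. The right choice is known once the regularity constants of the operators are known. If the primal operator is $\gamma$-strongly monotone, the steps should move in opposite directions at a speed proportional to $\gamma$, which gives the order ${\cal O}(\frac1n)$ for the primal iterates. If the dual operator is also $\delta$-strongly monotone, constant steps with ratio $\delta/\gamma$ give a linear rate governed by $\sqrt{\gamma\delta}$. These results are due to Chambolle and Pock \cite{cp} for subdifferentials and to Bo\c{t}, Csetnek and Heinrich \cite{bch} for monotone operators. Other tuned schemes can be found in \cite{brt,dy,gb}.

Moduli of strong monotonicity are rarely known, and rules that adjust the ratio during the run have been studied for more than twenty-five years \cite{pdlp,boyd,gly,hyw,ltd,xfg}. The convergence proofs available for them require the adjustments to die out, and they do not give the tuned rates. The linesearch in \cite{mp} removes the norm of the linear operator from the input, but its accelerated versions still use $\gamma$. Much more is known for problems given by an objective function. One can apply a fast gradient method with backtracking to the dual problem \cite{bt,nes}, if the gradient of the conjugate is available, or use restarts and parameter-free regularization \cite{acn,jtz,kmz,loz,sgw,wg}. For general monotone operators there is no objective to compare or to accelerate. The best tuning-free guarantee we know of comes from Halpern-type iterations \cite{dia,kg}. It is ${\cal O}(\frac1n)$ for the residual, and it yields ${\cal O}(\frac1{\sqrt n})$ for the primal iterates.

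To our knowledge it has remained open whether the tuned rates can be reached for monotone operators without the moduli. We prove that they can, with no logarithmic factor in the leading term. We also obtain the residual rate ${\cal O}(\frac1{n^2})$, which we have not seen for monotone operators even with $\gamma$ given. The only constants our methods use are bounds on the norm of the linear operator and on the Lipschitz constant of the forward operator. For a sum of two operators given by their resolvents, nothing has to be known.

We now fix the notation, following \cite{bc}. All spaces are real Hilbert spaces. An operator $A$ is \emph{$\gamma$-strongly monotone} if $\ip{a-a'}{x-x'}\ge\gamma\|x-x'\|^2$ whenever $a\in Ax$ and $a'\in Ax'$. If $A$ is maximally monotone, its \emph{resolvent} $J_{\tau A}=(\Id+\tau A)^{-1}$ is single-valued and everywhere defined for all $\tau>0$. If $A$ is in addition $\gamma$-strongly monotone with $\gamma>0$, then $A^{-1}$ is single-valued, everywhere defined and $1/\gamma$-Lipschitzian. We write $\log^+=\max\{\log,0\}$.

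\begin{problem}\label{pb}\rm
Let $A:\HH\rightrightarrows\HH$ and $B:\GG\rightrightarrows\GG$ be maximally monotone. Let $C:\HH\to\HH$ be monotone and $\eta$-Lipschitzian, where $\eta\ge0$ and $C=0$ if $\eta=0$. Let $L:\HH\to\GG$ be linear with $\|L\|\le1$. Solve
$$0\in A\ol x+C\ol x+L^*B(L\ol x)$$
together with its dual, that is, find $(\ol x,\ol v)$ such that
\begin{equation}\label{kkt}
-L^*\ol v\in(A+C)\ol x\quad\mbox{and}\quad L\ol x\in B^{-1}\ol v.
\end{equation}
We assume that such a pair exists, and denote by $V$ the set of all dual solutions $\ol v$.
\end{problem}

The bound $\|L\|\le1$ is a normalization: if $\|L\|\le\ell$, replace $L$ by $L/\ell$ and $B$ by $\ell B(\ell\,\cdot)$. Sums of several composed terms are covered by taking for $\GG$ a product space, on which the resolvent of $B^{-1}$ splits.

We call $z=(x,v,r,s)$ a \emph{state} if
\begin{equation}\label{state}
r-L^*v\in(A+C)x\quad\mbox{and}\quad s+Lx\in B^{-1}v.
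\end{equation}
Thus $r$ and $s$ are residuals of \eqref{kkt}. One evaluation of each resolvent produces a state. If $A+C$ is $\gamma$-strongly monotone for $\gamma>0$, then $\ol x$ is unique, and every state and every $\ol v\in V$ satisfy
\begin{equation}\label{mono}
\gamma\|x-\ol x\|^2\le\ip{r}{x-\ol x}+\ip{s}{v-\ol v}.
\end{equation}
In this case we measure the quality of a state by $\err(z)=\|r\|/\gamma+\|s\|$.

Our work starts from the following result of \cite{bch}, quoted here for $C=0$.

\begin{theorem}\label{bch}
Let $A$ be $\gamma$-strongly monotone and $C=0$. Let $\tau_0,\sigma_0>0$ satisfy $\tau_0\sigma_0\le\sqrt{1+2\gamma\tau_0}$, put $\theta_n=1/\sqrt{1+2\gamma\tau_n}$, and iterate
\begin{align*}
x_{n+1}&=J_{\tau_nA}(x_n-\tau_nL^*v_n),&\tau_{n+1}&=\theta_n\tau_n,\\
v_{n+1}&=J_{\sigma_nB^{-1}}\big(v_n+\sigma_nL(x_{n+1}+\theta_n(x_{n+1}-x_n))\big),&\sigma_{n+1}&=\sigma_n/\theta_{n+1}.
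\end{align*}
Then $n\tau_n\to1/\gamma$ and $\|x_n-\ol x\|={\cal O}(\tau_n)$.
\end{theorem}

The idea behind this theorem is that strong monotonicity leaves a surplus in a Fej\'er-type inequality, and that the surplus can pay for a change of the step-size ratio. That inequality contains the solution, so it cannot be used to test a guess of $\gamma$. We apply the idea to the residuals, where both sides are computable, and we run the schedule backwards. The primal step then grows until $r$ is negligible, while $s$ stays under control. The result is a certificate whose validity does not depend on the guess.

Several other ingredients are borrowed. Reversing a schedule to reduce gradients appears in convex minimization in \cite{kf,kopr}. Regularization combined with guessing and checking is used in \cite{loz}. Our update of the anchor is the hybrid proximal extragradient step of \cite{ss}.

Section \ref{sec2} contains the two algorithms and their analysis. Section \ref{sec3} treats convex optimization and some standard error bounds. Section \ref{sec4} gives lower bounds.

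\section{Two self-tuning primal-dual algorithms}\label{sec2}

Both algorithms are built from one step. Let $P:\GG\rightrightarrows\GG$ be maximally monotone. We call $(x,v,r,e)$ a \emph{$P$-state} if it satisfies \eqref{state} with $P$ in place of $B^{-1}$ and $e$ in place of $s$. For a \emph{weight} $\omega>0$ put
$$\tau=\frac{2}{3(\omega^{-1}+\eta)},\qquad\sigma=\frac{\tau}{\omega^2},\qquad|(r,e)|_\omega^2=\omega^2\|r\|^2+\|e\|^2.$$
The \emph{step with weight $\omega$} is
\begin{equation}\label{step}
\begin{array}{ll}
x^+=J_{\tau A}\big[x-\tau\big(C(x-\tau r)+L^*(v-\sigma e)\big)\big],&p=(x-x^+)/\tau,\\[2pt]
v^+=J_{\sigma P}\big[v+\sigma L(x-\tau r)\big],&q=(v-v^+)/\sigma,\\[2pt]
r^+=p+\sigma L^*(e-q)+Cx^+-C(x-\tau r),&e^+=q+\tau L(p-r).
\end{array}
\end{equation}
By the definition of the resolvents, $(x^+,v^+,r^+,e^+)$ is again a $P$-state. A step evaluates each resolvent once and each of $C$, $L$, $L^*$ twice. It is the extragradient step of \cite{kg} with no anchor and with two step sizes.

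The next lemma is a blockwise form of the known monotonicity of extragradient residuals \cite{coz,glg}. Put $\varphi(t)=2t/(1+2t)$. Write $a=r-L^*v$ and $b=e+Lx$, and define $a^+,b^+$ in the same way from the new state.

\begin{lemma}\label{lstep}
Let $\gamma',\delta'\ge0$ satisfy $\ip{a^+-a}{x^+-x}\ge\gamma'\|x^+-x\|^2$ and $\ip{b^+-b}{v^+-v}\ge\delta'\|v^+-v\|^2$. Then
\begin{equation}\label{fejer}
\big(1+\varphi(\gamma'\tau)\big)\omega^2\|r^+\|^2+\big(1+\varphi(\delta'\sigma)\big)\|e^+\|^2\le\omega^2\|r\|^2+\|e\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Add the two hypotheses and divide by $\sigma$. The terms containing $L$ cancel, and we get
$$\omega^2\ip{r^+-r}{p}+\ip{e^+-e}{q}\le-\gamma'\tau\omega^2\|p\|^2-\delta'\sigma\|q\|^2.$$
Let $Q=|(r-p,e-q)|_\omega^2$ and $Q^+=|(r^+-p,e^+-q)|_\omega^2$. By \eqref{step} and the triangle inequality,
$$\sqrt{Q^+}\le\Big(\frac\tau\omega+\tau\eta\Big)\sqrt Q=\frac23\sqrt Q,$$
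so $Q^+-Q\le-Q^+$. We use the identity
$$\|r^+\|^2-\|r\|^2=2\ip{r^+-r}{p}+\|r^+-p\|^2-\|r-p\|^2$$
and its analogue for $e$. They give
$$|(r^+,e^+)|_\omega^2+\omega^2\big(2\gamma'\tau\|p\|^2+\|r^+-p\|^2\big)+2\delta'\sigma\|q\|^2+\|e^+-q\|^2\le|(r,e)|_\omega^2.$$
It remains to apply $\min_y\{2t\|y\|^2+\|y'-y\|^2\}=\varphi(t)\|y'\|^2$ twice.
\end{proof}

\subsection{The case $A+C$ is strongly monotone}\label{sec21}

In this subsection $A+C$ is $\gamma$-strongly monotone for an unknown $\gamma>0$. We first assume that we have a number $\Gamma\ge1$ with $1/\Gamma\le\gamma\le\Gamma$. It may be very crude, and it will be removed in Algorithm \ref{algfree}. Residuals are compared in the norm
$$[r,e]=\Gamma\|r\|+\|e\|.$$

If $\eta=0$, we also use the \emph{jump}, which counts as one step. It keeps $v$ and sets
$$x^+=J_{\Gamma A}(x-\Gamma L^*v),\qquad r^+=(x-x^+)/\Gamma,\qquad e^+=e+L(x-x^+).$$
This is again a $P$-state. From $\ip{r^+-r}{x^+-x}\ge\gamma\|x^+-x\|^2$ we get $\|x^+-x\|\le\|r\|/\gamma$, and therefore
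\begin{equation}\label{jump}
[r^+,e^+]\le2\|r\|/\gamma+\|e\|.
\end{equation}

For an \emph{anchor} $w\in\GG$ and $\lambda>0$ we take $P=B^{-1}+\lambda(\Id-w)$. This operator is $\lambda$-strongly monotone, and
$$J_{\sigma P}(y)=J_{\frac{\sigma}{1+\sigma\lambda}B^{-1}}\Big(\frac{y+\sigma\lambda w}{1+\sigma\lambda}\Big).$$
States and $P$-states correspond to each other through $e=s+\lambda(v-w)$. The following procedure, which we call a \emph{sweep}, uses a guess $\hg$ of $\gamma$.

\begin{algorithm}\label{algsweep}\rm\mbox{}

\noindent\begin{tabular}{rp{0.74\textwidth}}
\texttt{Initialization}:&Given a $P$-state and $\hg>0$, set $u=1/\sqrt{\hg\lambda}$, $\kappa=\eta/\hg$, $N=\lceil3(u+\kappa)+4\rceil$ and $\omega=\sqrt{\lambda/\hg}$. Set $\Omega=1/\hg$ if $\eta=0$, and $\Omega=\Gamma$ if $\eta>0$.\\
\texttt{Phase 1}:&Make $3N$ steps with weight $\omega$.\\
\texttt{Phase 2}:&While $\omega<\Omega$, make a step with weight $\omega$ and then replace $\omega$ by $\omega\sqrt{1+\varphi(\hg\tau)}$, where $\tau$ belongs to that step.\\
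\texttt{Phase 3}:&If $\eta=0$, make a jump.
\end{tabular}
\end{algorithm}

The recursion in Phase 2 is the reversed counterpart of $\tau_{n+1}=\tau_n/\sqrt{1+2\gamma\tau_n}$ in Theorem \ref{bch}.

\begin{lemma}\label{lsweep}
Let $\hg,\lambda\le\Gamma$.

(i) A sweep has at most $17(1+u)$ steps if $\eta=0$, and at most $17(1+u)+(3\kappa+4)(3+\ln^+(\Gamma^2u))$ steps if $\eta>0$.

(ii) If $1/(4\Gamma)\le\hg\le\gamma$, its output satisfies $[r',e']\le\frac1{10}[r,e]$, where $(r,e)$ belongs to the input.
\end{lemma}

\begin{proof}
(i) Let $\omega_0,\omega_1,\dots$ be the weights in Phase 2 and put $u_j=1/(\hg\omega_j)$, so that $u_0=u$. Then
\begin{equation}\label{phij}
\varphi(\hg\tau_j)=\frac{4}{3(u_j+\kappa)+4}.
\end{equation}
Since $(1+t)^{-1/2}\le1-t/4$ on $[0,1]$, we have
$$u_{j+1}\le u_j\Big(1-\frac1{3(u_j+\kappa)+4}\Big).$$
Hence $3u_j+(3\kappa+4)\ln u_j$ decreases by at least $1$ in every step. A step is made only while $u_j>1/(\hg\Omega)$, so Phase 2 has at most $1+3u+(3\kappa+4)\ln^+(\hg\Omega u)$ steps. Phase 1 has at most $9(u+\kappa)+15$ steps. If $\eta=0$, then $\kappa=0$, $\hg\Omega=1$ and $4\ln^+u\le2u$. If $\eta>0$, then $\hg\Omega\le\Gamma^2$. The two bounds follow.

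(ii) We use Lemma \ref{lstep} with $\gamma'=\hg$ and $\delta'=\lambda$. As $\omega_0\le2\Gamma$, the input satisfies $|(r,e)|_{\omega_0}\le2[r,e]$.

In Phase 1 we have $\lambda\sigma=\hg\tau$, and $\varphi(\hg\tau)\ge4/N$ by \eqref{phij}. Since $1+t\ge2^t$ on $[0,1]$, this phase divides $|\cdot|_{\omega_0}^2$ by at least $2^{12}$.

In Phase 2, inequality \eqref{fejer} shows that the $|\cdot|_{\omega_{j+1}}$-norm of the new residual is at most the $|\cdot|_{\omega_j}$-norm of the old one. At the end of this phase the residual $(\tilde r,\tilde e)$ therefore satisfies $|(\tilde r,\tilde e)|_\omega\le[r,e]/32$ for some $\omega\ge\Omega$.

If $\eta>0$, then $[r',e']=[\tilde r,\tilde e]\le\sqrt2\,|(\tilde r,\tilde e)|_\omega$. If $\eta=0$, then \eqref{jump} and $1/\gamma\le\Omega$ give $[r',e']\le\sqrt5\,|(\tilde r,\tilde e)|_\omega$. Finally, $\sqrt5/32<1/10$.
\end{proof}

A sweep can be unsatisfactory for two reasons: the guess $\hg$ is too large, or the regularization $\lambda$ is too large. The main algorithm distinguishes between them using computed quantities only.

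\begin{algorithm}\label{algmain}\rm\mbox{}

\noindent\begin{tabular}{rp{0.74\textwidth}}
\texttt{Initialization}:&Choose a state $z=(x_0,v_0,r_0,s_0)$. If $\eta=0$, replace it by its jump. Set $w=v_0$, $\hg=\lambda=\Gamma$ and $\eps=[r,s]$.\\
\texttt{Repeat}:&Apply a sweep to $z$ with the current $w,\lambda,\hg$. Let $z'=(x',v',r',s')$ be the resulting state, and put\\
&\qquad$e'=s'+\lambda(v'-w),\qquad\rho=[r',e'],\qquad d=\lambda\|v'-w\|$.\\
\texttt{(a)}&If $\rho>\eps/8$, discard $z'$ and replace $\hg$ by $\hg/4$.\\
\texttt{(b)}&If $\rho\le\eps/8$ and $d>3\eps/8$, discard $z'$ and replace $\lambda$ by $\lambda/4$.\\
\texttt{(c)}&Otherwise replace $z$ by $z'$ and $\eps$ by $\eps/2$. If in addition $d\ge\rho$, replace $w$ by $w-s'/\lambda$.
\end{tabular}
\end{algorithm}

Let $\eps_0$ be the initial value of $\eps$. We assume $\eps_0>0$, since otherwise $z$ solves the problem. We say that the algorithm is at \emph{level} $k$ while $\eps=\eps_k:=2^{-k}\eps_0$.

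To state the result we use the maximally monotone dual operator
$$Sv=B^{-1}v-L(A+C)^{-1}(-L^*v),$$
whose set of zeros is $V$. Let $\Phi:[0,+\infty]\to[0,+\infty]$ be any nondecreasing function with
\begin{equation}\label{eb}
\dist(v,V)\le\Phi\big(\dist(0,Sv)\big)\quad\mbox{for all }v\in\GG.
\end{equation}
The choice $\Phi\equiv+\infty$ is always allowed, and the algorithm does not use $\Phi$. Put
$$R=\dist(v_0,V),\qquad\Theta_k=\max_{0\le j\le k}\frac{\min\{R,\Phi(\eps_j)\}}{\eps_j},\qquad U_k=2+13\sqrt{\Theta_k/\gamma}.$$

\begin{theorem}\label{thmain}
Suppose that $A+C$ is $\gamma$-strongly monotone with $1/\Gamma\le\gamma\le\Gamma$, and let $\ol v$ be the point of $V$ nearest to $v_0$.

(i) At level $k$ the current state of Algorithm \ref{algmain} satisfies
$$\err(z)\le\eps_k,\qquad\|v-\ol v\|\le11R+\frac{\gamma\eps_k}4,\qquad\|x-\ol x\|\le2\eps_k+4\sqrt{\frac{R\eps_k}{\gamma}}.$$

(ii) If $\eta=0$, every level $K\ge1$ is reached after the initialization and at most
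\begin{equation}\label{count}
17\Big(\log_2\Gamma+\sum_{k=0}^{K-1}\big(7+39\sqrt{\Theta_k/\gamma}\big)\Big)
\end{equation}
further steps. If $\eta>0$, the same holds after adding $60(1+\eta/\gamma)\Lambda(K+\Lambda)$ to \eqref{count}, where $\Lambda=\log_2(\Gamma U_{K-1})$.
\end{theorem}

\begin{proof}
We begin with a Fej\'er-type inequality that holds whatever the guess $\hg$ is. Let $w'=w-s'/\lambda=v'-e'/\lambda$. Expanding the squares gives, for every $v^*\in V$,
$$\lambda^2\|w'-v^*\|^2=\lambda^2\|w-v^*\|^2-d^2+\|e'\|^2-2\lambda\ip{s'}{v'-v^*}.$$
By \eqref{mono},
$$-\ip{s'}{v'-v^*}\le\|r'\|\|x'-\ol x\|-\gamma\|x'-\ol x\|^2\le\frac{\|r'\|^2}{4\gamma}.$$
Since $\lambda/\gamma\le\Gamma^2$, it follows that
\begin{equation}\label{anchor}
\lambda^2\|w'-v^*\|^2\le\lambda^2\|w-v^*\|^2-d^2+\rho^2.
\end{equation}

Next we show that before every sweep
\begin{equation}\label{inv}
[r,s]\le\eps,\qquad\lambda\|v-w\|\le\eps/4,\qquad\|w-\ol v\|\le R,\qquad\hg>\gamma/4.
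\end{equation}
This holds initially. Assume that it holds before some sweep. The input of that sweep satisfies $[r,e]\le5\eps/4$. If $\hg\le\gamma$, Lemma \ref{lsweep}(ii) gives $\rho\le\eps/8$. So case (a) occurs only when $\hg>\gamma$, and it preserves \eqref{inv}. Case (b) clearly preserves \eqref{inv}.

In case (c) we have $[r',s']\le\rho+d\le\eps/2$. If $d\ge\rho$, the new anchor is $w'$. Then $\|w'-\ol v\|\le R$ by \eqref{anchor}, and $\lambda\|v'-w'\|=\|e'\|\le\eps/8$. If $d<\rho$, the anchor is unchanged and $\lambda\|v'-w\|=d\le\eps/8$. Thus \eqref{inv} holds with $\eps/2$ in place of $\eps$.

We now bound $\lambda$ from below. Suppose that case (b) occurs at level $j$. The left-hand side of \eqref{anchor} is nonnegative, so $\lambda^2\dist(w,V)^2\ge d^2-\rho^2>\eps_j^2/8$. Together with \eqref{inv} this yields
$$\lambda R>\frac{\eps_j}{\sqrt8}\qquad\mbox{and}\qquad\lambda\dist(v,V)>\Big(\frac1{\sqrt8}-\frac14\Big)\eps_j>\frac{\eps_j}{10}.$$
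Let $\tilde x=(A+C)^{-1}(-L^*v)$. Then $\|x-\tilde x\|\le\|r\|/\gamma$ and $s+L(x-\tilde x)\in Sv$. Hence
$$\dist(0,Sv)\le\err(z)\le[r,s]\le\eps_j,$$
and \eqref{eb} gives $\dist(v,V)\le\Phi(\eps_j)$. Consequently $\lambda\min\{R,\Phi(\eps_j)\}>\eps_j/10$ just before $\lambda$ is divided by $4$. At all times during level $k$ we therefore have
\begin{equation}\label{lam}
\frac1\lambda\le\max\Big\{\frac1\Gamma,40\Theta_k\Big\}\qquad\mbox{and}\qquad u=\frac1{\sqrt{\hg\lambda}}\le U_k,
\end{equation}
where the second bound uses $\hg>\gamma/4$ and $\gamma\Gamma\ge1$.

(i) The bound on $\err(z)$ follows from \eqref{inv}. Since $\Theta_k\le R/\eps_k$ and $1/\Gamma\le\gamma$, the estimates \eqref{inv} and \eqref{lam} give
$$\|v-\ol v\|\le R+\frac{\eps_k}{4\lambda}\le11R+\frac{\gamma\eps_k}4.$$
By \eqref{mono}, $\|x-\ol x\|\le\|r\|/\gamma+\sqrt{\|s\|\|v-\ol v\|/\gamma}$, which implies the last bound.

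(ii) The number $u$ starts at $1/\Gamma$. It doubles after each discarded sweep and does not change otherwise. By \eqref{lam}, every level is left after finitely many sweeps. Before level $K$ is reached, at most $\Lambda\le\log_2\Gamma+U_{K-1}$ sweeps are discarded, and their values of $u$ add up to at most $U_{K-1}$. Exactly one sweep is accepted at each level $k<K$, and it has $u\le U_k$. Summing over all sweeps,
$$\sum(1+u)\le\log_2\Gamma+2U_{K-1}+\sum_{k<K}(1+U_k)\le\log_2\Gamma+\sum_{k<K}(1+3U_k).$$
Lemma \ref{lsweep}(i) now gives \eqref{count}. If $\eta>0$, each of the at most $K+\Lambda$ sweeps has at most
$$(4+12\eta/\gamma)(3+2\Lambda)\le60(1+\eta/\gamma)\Lambda$$
additional steps, because $\kappa\le4\eta/\gamma$ and $\Lambda\ge1$.
\end{proof}

The number $\Gamma$ enters only through its logarithm, so it can be removed by doubling.

\begin{algorithm}\label{algfree}\rm\mbox{}

\noindent\begin{tabular}{rp{0.74\textwidth}}
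\texttt{Initialization}:&Choose a state $(x_0,v_0,r_0,s_0)$. Put $(\Gamma_j,T_j)=(2^{2^j},35\cdot2^j)$ if $\eta=0$, and $(\Gamma_j,T_j)=(2^j,2^j)$ if $\eta>0$.\\
\texttt{For} $j\ge0$:&Run Algorithm \ref{algmain} from this state with $\Gamma=\Gamma_j$ for $T_j$ steps, abandon an unfinished sweep, and record the current state.
\end{tabular}
\end{algorithm}

Let $z_n=(x_n,v_n,r_n,s_n)$ be the last state recorded within the first $n$ steps.

\begin{theorem}\label{thfree}
There is an absolute constant $c$ with the following property. Suppose that $A+C$ is $\gamma$-strongly monotone for some $\gamma>0$.

(i) Let $\eta=0$ and $\eps>0$. Put $E=2\|r_0\|/\gamma+\|s_0\|$ and $K_\eps=1+\log_2^+(E/\eps)$. Then $\err(z_n)\le\eps$ and $\|x_n-\ol x\|\le2\eps+4\sqrt{R\eps/\gamma}$ whenever
\begin{equation}\label{sub}
n\ge c\Big(\sqrt{\frac{R}{\gamma\eps}}+K_\eps+|\log_2\gamma|\Big).
\end{equation}
If \eqref{eb} holds with $\Phi(t)=t/\alpha$ for some $\alpha>0$, the same is true whenever
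\begin{equation}\label{lin}
n\ge c\Big(\Big(1+\frac1{\sqrt{\gamma\alpha}}\Big)K_\eps+|\log_2\gamma|\Big).
\end{equation}

(ii) For every $\eta\ge0$,
$$\limsup_{n\to+\infty}n^2\err(z_n)\le\frac{cR}{\gamma}\qquad\mbox{and}\qquad\limsup_{n\to+\infty}n\|x_n-\ol x\|\le\frac{cR}{\gamma}.$$
\end{theorem}

\begin{proof}
Consider the last completed run, say run $j$, and let $K$ be the number of its levels with $\eps_k>\eps$. Since $\Theta_k\le R/\eps_k$,
\begin{equation}\label{geo}
\sum_{k<K}\sqrt{\Theta_k/\gamma}\le4\sqrt{R/(\gamma\eps)}.
\end{equation}
If $\Phi(t)=t/\alpha$, this sum is also at most $K/\sqrt{\gamma\alpha}$.

(i) By \eqref{jump} we have $\eps_0\le E$, so $K\le K_\eps$. Moreover $2^j>n/140$. If $c$ is large enough, either of \eqref{sub} and \eqref{lin} implies
$$2^j\ge|\log_2\gamma|\qquad\mbox{and}\qquad2^j\ge\sum_{k<K}\big(7+39\sqrt{\Theta_k/\gamma}\big).$$
The first inequality says that $1/\Gamma_j\le\gamma\le\Gamma_j$. By the second one and \eqref{count}, level $K$ is reached within $1+34\cdot2^j\le T_j$ steps. Theorem \ref{thmain}(i) gives the assertion.

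(ii) Fix $R'>R$. If $\eta=0$, take $\eps=4c^2R'/(\gamma n^2)$, for which \eqref{sub} holds for all large $n$.

If $\eta>0$, then $2^j>n/4$, and we take $\eps=3000^2R'/(\gamma4^j)$. For large $j$ we have $1/\Gamma_j\le\gamma\le\Gamma_j$. Since $\eps_0=2^j\|r_0\|+\|s_0\|$, both $K$ and $\Lambda$ are ${\cal O}(j)$. By Theorem \ref{thmain}(ii) and \eqref{geo}, level $K$ is reached within
$$\frac{17\cdot39\cdot4}{3000}\,2^j+{\cal O}(j^2)$$
steps, which is at most $T_j$ for large $j$.

In both cases $\err(z_n)\le\eps$ and $\|x_n-\ol x\|\le2\eps+4\sqrt{R\eps/\gamma}$ for all large $n$. Let $R'\downarrow R$ and enlarge $c$.
\end{proof}

\begin{remark}\rm
Without the normalization of $L$, the leading terms are $\|L\|R/(\gamma n)$ for $\|x_n-\ol x\|$ and $\|L\|^2R/(\gamma n^2)$ for $\|s_n\|$. In \eqref{lin}, the term $|\log_2\gamma|$ is multiplied neither by the condition number nor by $K_\eps$. We have not tried to make the absolute constants small.
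\end{remark}

\begin{remark}\rm
The jump calls $J_{\Gamma A}$ with a large parameter. To avoid this when $C=0$, one may run the algorithm with any $\eta>0$. All primal steps are then at most $2/(3\eta)$, and Theorem \ref{thfree}(ii) still applies.
\end{remark}

\subsection{The case $A+C$ and $B^{-1}$ are strongly monotone}\label{sec22}

Suppose now that $B^{-1}$ is also $\delta$-strongly monotone, with $\delta>0$ unknown. Here sweeps are unnecessary. Lemma \ref{lstep} uses monotonicity only between consecutive iterates, so the moduli can be replaced by the smallest quotients observed so far. Such quotients also underlie the spectral rule of \cite{xfg}. Taking running minima is what bounds the total cost of changing the weight.

For a state $z_n$ write $a_n=r_n-L^*v_n$ and $b_n=s_n+Lx_n$. A quotient with zero denominator is read as $+\infty$.

\begin{algorithm}\label{algloop}\rm\mbox{}

\noindent\begin{tabular}{rp{0.74\textwidth}}
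\texttt{Initialization}:&Choose a state $z_0$ and any $\gamma_0\ge\gamma$, $\delta_0\ge\delta$, for instance quotients as below formed from two points of each graph.\\
\texttt{For} $n\ge0$ \texttt{set}:&$z_{n+1}=$ the step \eqref{step} from $z_n$ with $P=B^{-1}$ and $\omega=\sqrt{\delta_n/\gamma_n}$,\\[3pt]
&$\gamma_{n+1}=\min\big\{\gamma_n,\ip{a_{n+1}-a_n}{x_{n+1}-x_n}/\|x_{n+1}-x_n\|^2\big\}$,\\[3pt]
&$\delta_{n+1}=\min\big\{\delta_n,\ip{b_{n+1}-b_n}{v_{n+1}-v_n}/\|v_{n+1}-v_n\|^2\big\}$.
\end{tabular}
\end{algorithm}

\begin{theorem}\label{thloop}
Suppose that $A+C$ is $\gamma$-strongly monotone and $B^{-1}$ is $\delta$-strongly monotone, with $\gamma,\delta>0$. Put $\chi=1/\sqrt{\gamma\delta}+\eta/\gamma$ and $\vartheta=(3\chi+4)/(3\chi+8)$. Then for all $n\ge0$
$$\gamma\|x_n-\ol x\|^2+\delta\|v_n-\ol v\|^2\le\frac{\|r_n\|^2}{\gamma}+\frac{\|s_n\|^2}{\delta}\le\Big(\frac{\gamma_0\delta_0}{\gamma\delta}\Big)^3\vartheta^n\Big(\frac{\|r_0\|^2}{\gamma_0}+\frac{\|s_0\|^2}{\delta_0}\Big).$$
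\end{theorem}

\begin{proof}
The first inequality follows from
$$\gamma\|x_n-\ol x\|^2+\delta\|v_n-\ol v\|^2\le\ip{r_n}{x_n-\ol x}+\ip{s_n}{v_n-\ol v}$$
and the Cauchy--Schwarz inequality.

For the second one, note that $\gamma_n\ge\gamma$ and $\delta_n\ge\delta$ for all $n$. Put
$$W_n=\frac{\|r_n\|^2}{\gamma_n}+\frac{\|s_n\|^2}{\delta_n},\qquad m_n=\min\Big\{\frac{\gamma_{n+1}}{\gamma_n},\frac{\delta_{n+1}}{\delta_n}\Big\}\in(0,1].$$
The step sizes of iteration $n$ satisfy
$$\gamma_n\tau=\delta_n\sigma=\frac{2}{3\big(1/\sqrt{\gamma_n\delta_n}+\eta/\gamma_n\big)}\ge t:=\frac2{3\chi}.$$
Lemma \ref{lstep} applies with $\gamma'=\gamma_{n+1}$ and $\delta'=\delta_{n+1}$. Both factors on the left of \eqref{fejer} are at least
$$1+\varphi(m_nt)\ge m_n(1+\varphi(t))=m_n/\vartheta.$$
Dividing \eqref{fejer} by $\delta_n$, we obtain
$$W_{n+1}\le\frac1{m_n}\Big(\frac{\|r_{n+1}\|^2}{\gamma_n}+\frac{\|s_{n+1}\|^2}{\delta_n}\Big)\le\frac{\vartheta}{m_n^2}W_n.$$
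Let $M=\gamma_0\delta_0/(\gamma\delta)$. Since $m_k\ge\gamma_{k+1}\delta_{k+1}/(\gamma_k\delta_k)$, we have $\prod_{k<n}m_k\ge1/M$, and so $W_n\le M^2\vartheta^nW_0$. Finally, $\|r_n\|^2/\gamma+\|s_n\|^2/\delta\le MW_n$.
\end{proof}

\begin{remark}\rm
The factor $\vartheta$ is the one that Lemma \ref{lstep} gives for the tuned weight $\sqrt{\delta/\gamma}$. Ignorance of the moduli affects only the constant in front. The error is halved every ${\cal O}(1+1/\sqrt{\gamma\delta}+\eta/\gamma)$ steps, whereas the tuned linear scheme of \cite{bch} has $\eta^2/\gamma^2$ in place of $\eta/\gamma$.
\end{remark}

\section{Convex optimization problems and error bounds}\label{sec3}

Let $f$ and $g$ be proper, convex and lower semicontinuous, and let $h$ be convex with $\eta$-Lipschitzian gradient. Consider
\begin{equation}\label{opt}
\inf_{x\in\HH}\{f(x)+h(x)+g(Lx)\}.
\end{equation}
Take $A=\partial f$, $C=\nabla h$ and $B=\partial g$, and assume that \eqref{kkt} has a solution. The resolvents are then the proximal maps of $f$ and $g^*$. Our algorithms use no function values and no gradient of $(f+h)^*$.

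\begin{theorem}
Suppose that $f+h$ is $\gamma$-strongly convex with $1/\Gamma\le\gamma\le\Gamma$, and let $p^*$ be the optimal value of \eqref{opt}. At level $k$ of Algorithm \ref{algmain}, the points $x$ and $y=Lx+s$ satisfy
$$\|y-Lx\|\le\eps_k\qquad\mbox{and}\qquad|f(x)+h(x)+g(y)-p^*|\le(\|\ol v\|+11R+\gamma\eps_k)\eps_k.$$
\end{theorem}

\begin{proof}
We have $r-L^*v\in\partial(f+h)(x)$ and $v\in\partial g(y)$. The subgradient inequalities at $(x,y)$ give
$$f(x)+h(x)+g(y)-p^*\le\ip{r}{x-\ol x}-\frac\gamma2\|x-\ol x\|^2+\ip vs\le\frac{\|r\|^2}{2\gamma}+\|v\|\|s\|.$$
The subgradient inequalities at $(\ol x,L\ol x)$ bound the same difference from below by $\ip{\ol v}{s}$. Now apply Theorem \ref{thmain}(i).
\end{proof}

Infeasibility and objective error thus have order ${\cal O}(\frac1{n^2})$ at the current iterate.

We return to general operators and list some cases of \eqref{eb}, taking $\eta=0$. Algorithm \ref{algfree} is the same in all of them.

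\begin{itemize}
\item[(i)] If $B^{-1}$ is $\delta$-strongly monotone, so is $S$. Then \eqref{lin} holds with $\alpha=\delta$.

\item[(ii)] Suppose that $A^{-1}$ is $1/\beta$-strongly monotone, as happens when $A=\nabla f$ is $\beta$-Lipschitzian, and that $\|L^*v\|\ge\varsigma\|v\|$ for all $v$. Then $S$ is $\varsigma^2/\beta$-strongly monotone. The leading term in \eqref{lin} is $\varsigma^{-1}\sqrt{\beta/\gamma}\,K_\eps$, which is the order obtained in \cite{gb} for ADMM with the tuned penalty.

\item[(iii)] Suppose that the spaces are finite-dimensional and that the graphs of $A$ and $B$ are finite unions of polyhedra. The graph of $S$ then has the same form. By \cite{rob}, there are $\alpha,t_0>0$ such that $\dist(v,V)\le\dist(0,Sv)/\alpha$ whenever $\dist(0,Sv)\le t_0$. Hence $\Theta_k\le\max\{1/\alpha,R/t_0\}$, and the convergence is linear.

\item[(iv)] If $\Phi(t)=(t/\alpha)^\nu$ with $0<\nu<1$, then $\Theta_k\le\alpha^{-\nu}\eps_k^{\nu-1}$. The square root in \eqref{sub} may then be replaced by $(1-\nu)^{-1}(\gamma\alpha^\nu\eps^{1-\nu})^{-1/2}$, after a change of $c$.
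\end{itemize}

\section{Lower bounds}\label{sec4}

In this section $C=0$, and we use the linear span model of \cite{ox,zhz}. A \emph{span method} maintains subspaces $X\subseteq\HH$ and $Y\subseteq\GG$, both initially $\{0\}$. It enlarges them, one vector at a time, by $J_{\tau A}x$, $Lx$, $J_{\sigma B^{-1}}v$ or $L^*v$, where $x\in X$ and $v\in Y$. Its choices are deterministic functions of the vectors computed so far. It returns a state with $x,r-L^*v\in X$ and $v\in Y$. Our algorithms are span methods when started at the origin.

In this model, $\gamma$- and $\delta$-strongly monotone problems require $\Omega\big((\gamma\delta)^{-1/2}\log(1/\eps)\big)$ iterations \cite{zhz}. For $\eta=0$ this matches \eqref{lin} and Theorem \ref{thloop}. The first part of the next result shows that the leading term of \eqref{sub} is optimal, even for methods that are given $\gamma$ and $R$. It uses a standard chain construction (compare \cite{ox}).

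The second part concerns merely monotone operators. If bounds $R_x\ge\|\ol x\|$ and $R_v\ge\|\ol v\|$ are known, the anchored method of \cite{kg}, applied after rescaling the two variables, gives $\|r\|={\cal O}(R_v/n)$ and $\|s\|={\cal O}(R_x/n)$. We show that this guarantee has no self-tuning analogue.

\begin{proposition}
Let $N\ge1$, and consider a span method that applies $L^*$ at most $N$ times.

(i) For every $\gamma>0$ there is an instance with $A$ $\gamma$-strongly monotone and $R=\dist(0,V)>0$ on which
$$\|x-\ol x\|\ge\frac{R}{6\gamma(N+1)}\qquad\mbox{and}\qquad\err(z)\ge\frac{R}{8\gamma(N+1)^2}.$$

(ii) There is no constant $M$, even one depending on $N$, such that $\|r\|\le M\|\ol v\|$ and $\|s\|\le M\|\ol x\|$ hold for all monotone instances and all their solutions $(\ol x,\ol v)$.
\end{proposition}

\begin{proof}
Let $\HH=\R^m$, $\GG=\R^{m-1}$, $(Lx)_i=(x_i-x_{i+1})/2$ and $B^{-1}=0$. Then $\|L\|\le1$, $s=-Lx$ and $L\mathbf1=0$, where $\mathbf1$ is the vector of ones. Let $\mathbf e_i$ denote the unit vectors.

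In all instances below, $A$ acts coordinatewise, and its components satisfy $0\in A_i0$ for $i\ge2$. So if $X$ and $Y$ are supported on the first $k\ge1$ coordinates, only a product with $L^*$ can enlarge the support, and only by one coordinate. Hence $X$ remains supported on the first $N+1$ coordinates.

(i) Take $m=2N+2$ and $Ax=\gamma(x-\mathbf e_1)$. The solution is $\ol x=\mathbf1/m$ and $\ol v_i=2\gamma(1-i/m)$, so $R\le2\gamma\sqrt m$. The last $m/2$ coordinates of $x$ vanish, whence
$$\|x-\ol x\|\ge\frac1{\sqrt{2m}}\ge\frac R{3\gamma m}.$$
Since $x_m=0$, we have $|x_i|\le2\sqrt m\|s\|$ for all $i$, and thus $|\ip x{\mathbf1}|\le m^{3/2}\|s\|$. Moreover $\ip r{\mathbf1}=\gamma(\ip x{\mathbf1}-1)$. Therefore $1\le m^{3/2}\err(z)$, which gives $\err(z)\ge R/(2\gamma m^2)$.

(ii) Take $m=N+2$. In the first instance, $A_1$ is $-1$ plus the normal cone of $(-\infty,1]$, and $A_i=0$ for $i\ge2$. It has the solution $(\ol x,\ol v)=(\mathbf1,0)$. The second instance differs only in that $A_m$ is the normal cone of $\{0\}$. It has the solution $(0,2\cdot\mathbf1)$.

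The two resolvents agree on vectors whose last coordinate is zero, so the method returns the same state on both instances. The claimed bounds would force $r=0$ because of the first instance and $s=0$ because of the second. From $s=0$ and $x_m=0$ we get $x=0$. In the first instance this means $r=-\mathbf e_1+L^*v$, so $\ip r{\mathbf1}=-1$. This contradicts $r=0$.
\end{proof}

\end{document}
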